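\documentclass[reqno]{amsart}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Nonradial scattering for higher order NLS]{Scattering for the nonradial focusing NLS equation with higher order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing Schr\"odinger equation
$$
i\partial_t u-P(D)u+|u|^\alpha u=0,\qquad x\in\R^N,\quad N\geq 2,
$$
where $P(D)$ is $(-\Delta)^m$, $m>1$, plus a nonnegative combination of lower powers $(-\Delta)^s$, $s\geq1$. Let $s_c=\frac N2-\frac{2m}{\alpha}$. For $\frac12\leq s_c<m$ we prove that every solution in the potential well below the ground state scatters in $H^m(\R^N)$. No symmetry is assumed, the order and the dimension are arbitrary, and the threshold is sharp. When $m$ is an integer, this covers all the intercritical cases of the quadratic, cubic and quintic equations. For the fourth order equation with mixed dispersion it removes, in this range, the radial assumption in the results of Guo and Dinh. Since there is no Galilean invariance, we use a virial identity in the $N-1$ directions orthogonal to the momentum, and we show that the resulting functional is coercive on the whole potential well. The range $0<s_c<\frac12$ is not treated.
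\end{abstract}
\maketitle

\section{Introduction}

We study the long time behavior of solutions to the initial value problem
\begin{equation}\label{NLS}
\left\{\begin{array}{ll}
i\partial_tu-P(D)u+|u|^\alpha u=0, & t\in\R,\ x\in\R^N,\\
u(0,x)=u_0(x), &
\end{array}\right.
\end{equation}
where $u$ is complex-valued, $\alpha>0$, and $P(D)$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
P(\xi)=\sum_{k=1}^{k_0}\mu_k|\xi|^{2s_k},\qquad 1\leq s_1<\dots<s_{k_0}=m,\quad \mu_k\geq0,\quad \mu_{k_0}=1.
\end{equation}
The exponents $s_k$ are real numbers and $m>1$. The main example is the fourth order equation with mixed dispersion
\begin{equation}\label{4NLS}
i\partial_tu-\Delta^2u+\mu\Delta u+|u|^\alpha u=0,\qquad \mu\geq0.
\end{equation}
It was proposed by Karpman \cite{K} and Karpman-Shagalov \cite{KS} to account for higher order dispersion in the propagation of intense laser beams (see also Fibich-Ilan-Papanicolaou \cite{FIP}). Dispersive estimates for \eqref{4NLS} are due to Ben-Artzi-Koch-Saut \cite{BKS}, and the Cauchy problem in the energy space was studied by Pausader \cite{P1}.

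The flow of \eqref{NLS} preserves the mass, the momentum and the energy,
$$
M[u]=\int|u|^2dx,\qquad \Pi[u]=\im\int\bar u\,\nabla u\,dx,
$$
$$
E[u]=\frac12\int P(\xi)|\widehat u|^2d\xi-\frac1{\alpha+2}\int|u|^{\alpha+2}dx.
$$
If $P(\xi)=|\xi|^{2m}$, the equation is invariant under $u\mapsto\delta^{2m/\alpha}u(\delta^{2m}t,\delta x)$. This transformation preserves the $\dot H^{s_c}$ norm of the data, where
$$
s_c=\frac N2-\frac{2m}\alpha .
$$
For every symbol of the form \eqref{symbol} we call the problem \emph{intercritical} if $0<s_c<m$.

Fix $\omega>0$ and set
$$
H[v]=\int(P(\xi)+\omega)|\widehat v|^2d\xi,\qquad S[v]=E[v]+\frac\omega2M[v].
$$
Then $H^{1/2}$ is an equivalent norm on $H^m(\R^N)$, and $S$ is the action. A \emph{ground state} is a nonzero solution $Q\in H^m(\R^N)$ of
\begin{equation}\label{GS}
P(D)Q+\omega Q=|Q|^\alpha Q
\end{equation}
with the least possible action. Ground states exist in the intercritical case, and the numbers $S[Q]$ and $H[Q]$ are the same for all of them (see the Appendix).

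\begin{definition}
Let $U(t)=e^{-itP(D)}$. A global solution $u$ of \eqref{NLS} \emph{scatters} if there are $\phi^\pm\in H^m(\R^N)$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-U(t)\phi^\pm\|_{H^m}=0.
$$
\end{definition}

The standing wave $e^{i\omega t}Q$ does not scatter. One expects it to be the first obstruction, so that scattering holds for all data in the potential well
\begin{equation}\label{well}
\W=\{v\in H^m(\R^N):\ S[v]<S[Q],\ \ H[v]<H[Q]\}.
\end{equation}

Let us recall what is known. For the classical equation, $P(D)=-\Delta$, scattering below the ground state was obtained for radial data by Kenig-Merle \cite{KM} in the energy-critical case and by Holmer-Roudenko \cite{HR} for the 3D cubic equation. In the intercritical case the symmetry assumption was removed by Duyckaerts-Holmer-Roudenko \cite{DHR}, Fang-Xie-Cazenave \cite{FXC} and Akahori-Nawa \cite{AN} (see also Dodson-Murphy \cite{DM}). These nonradial proofs use Galilean boosts to cancel the momentum.

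No such boosts exist for \eqref{NLS}, and the corresponding theorems for \eqref{4NLS} were proved for radial data. We refer to Pausader \cite{P2} and Miao-Xu-Zhao \cite{MXZ} for the energy-critical case and to Pausader-Shao \cite{PS} for the mass-critical case. In the intercritical case with $N\geq2$, radial solutions below the ground state were shown to scatter by Guo \cite{G} for $\mu=0$ and by Dinh \cite{D} for $\mu\geq0$. Radial blow-up on the other side of the threshold is due to Boulenger-Lenzmann \cite{BL}. Campos-Guzm\'an \cite{CG} treated nonradial data when the nonlinearity has a decaying coefficient $|x|^{-b}$, which prevents a nonscattering solution from drifting to infinity.

Our purpose is to reach the sharp threshold for the translation invariant equation \eqref{NLS} with no symmetry, in any dimension $N\geq2$ and for dispersion of any order.

\begin{theorem}\label{main}
Let $N\geq2$ and $\omega>0$, let $P$ be given by \eqref{symbol}, and assume that $\frac12\leq s_c<m$, that is,
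\begin{equation}\label{range}
(N-1)\alpha\geq4m\qquad\text{and}\qquad(N-2m)\alpha<4m.
\end{equation}
Then for every $u_0\in\W$ the problem \eqref{NLS} has a unique global solution $u\in C(\R;H^m(\R^N))$, and $u$ scatters.
\end{theorem}

For homogeneous dispersion the hypothesis can be written in scale invariant form.

\begin{corollary}\label{homog}
Let $P(D)=(-\Delta)^m$, assume \eqref{range}, and put $\sigma=(m-s_c)/s_c$. If $u_0\in H^m(\R^N)$ satisfies
$$
E[u_0]M[u_0]^\sigma<E[Q]M[Q]^\sigma\quad\text{and}\quad
\|u_0\|_{\dot H^m}^2M[u_0]^\sigma<\|Q\|_{\dot H^m}^2M[Q]^\sigma,
$$
then the solution of \eqref{NLS} is global and scatters.
\end{corollary}

If $m$ is an integer and $\alpha\in\{1,2,4\}$, then $2s_c$ is an integer, so $s_c>0$ already implies $s_c\geq\frac12$. For these nonlinearities the intercritical problem is therefore settled completely.

\begin{corollary}\label{cubic}
Let $m\geq2$ be an integer. For the quadratic equation ($\alpha=1$, $4m<N<6m$), the cubic equation ($\alpha=2$, $2m<N<4m$) and the quintic equation ($\alpha=4$, $m<N<3m$), every solution of \eqref{NLS} with $u_0\in\W$ is global and scatters.
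\end{corollary}

For general powers, Theorem \ref{main} does not cover the whole intercritical range. We prove nothing for $\frac{4m}N<\alpha<\frac{4m}{N-1}$, that is for $0<s_c<\frac12$, and nothing for $N=1$. The condition $s_c\geq\frac12$ is used only in Lemma \ref{coercive}.

The proof follows the concentration-compactness and rigidity scheme of \cite{KM}. The difficulty is in the rigidity step. A solution with precompact orbit modulo translations may travel with nonzero speed. The usual virial identity then contains the product of its velocity and its momentum, which need not be small or have a favorable sign. This product disappears if one dilates only in directions orthogonal to the momentum. That device was used by Pausader \cite{P3} for the defocusing beam equation, and by Pausader-Shao \cite{PS} and Pausader-Xia \cite{PX} for fourth order Schr\"odinger equations. In the focusing case it leaves a functional which contains only part of the kinetic energy, and whose sign near the ground state is not clear.

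Our main observation is that, when all $N-1$ orthogonal directions are used and \eqref{range} holds, this functional is positive on the whole of $\W\setminus\{0\}$, with an explicit lower bound. Dilations in a subset of the variables have appeared in other focusing problems, for instance in Martel \cite{Ma}, Mari\c{s} \cite{Mar} and Ardila-Carles \cite{AC}.

When $N$ is large the power $\alpha$ is small, and the nonlinearity cannot be differentiated $m$ times. For this reason we carry out all the perturbative estimates in $L^2$, and we recover convergence in $H^m$ from the conservation of energy.

The rest of the article is arranged as follows. Section \ref{S2} fixes the notation and lists the basic estimates. In Section \ref{S3} we reduce Theorem \ref{main} to the results of the later sections. Section \ref{S4} contains the variational estimates and the Cauchy theory. In Section \ref{S5} we split a sequence of solutions into a profile and a remainder. The critical solution is built in Section \ref{S6} and excluded in Section \ref{S7}.

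\section{Notation and preliminaries}\label{S2}

From now on $N$, $P$, $\alpha$ and $\omega$ are fixed as in Theorem \ref{main}, and all constants may depend on them.

\subsection{Notation}
We write $A\lesssim B$ if $A\leq cB$ for some constant $c$. The Fourier transform is unitary on $L^2$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\langle v,w\rangle=\int v\bar w\,dx$. The norm of $L^p(\R^N)$ is $\|\cdot\|_p$, and $p'$ is the conjugate exponent of $p$. We set
$$
r=\alpha+2,\qquad f(z)=|z|^\alpha z,\qquad G[v]=\|v\|_r^r,
$$
so that $S=\frac12H-\frac1rG$.

We fix a radial $\chi\in C_0^\infty(\R^N)$ with $0\leq\chi\leq1$, $\chi=1$ on $\{|x|\leq1\}$ and $\chi=0$ on $\{|x|\geq2\}$. The operators $J_n=\chi(D/n)$ are uniformly bounded, and converge strongly to the identity, on every $H^s$ and on $L^p$ for $1\leq p<\infty$.

\subsection{Function spaces}
Let
$$
\beta=\frac{N\alpha}{2mr},\qquad q=\frac2\beta .
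$$
The second condition in \eqref{range} says that $\beta<1$, and the first one implies $N\alpha>4m$. Hence
\begin{equation}\label{qr}
2<q<r .
\end{equation}
For an interval $I\subset\R$ we define
$$
Y(I)=L^q(I;L^r(\R^N)),\qquad Y'(I)=L^{q'}(I;L^{r'}(\R^N)).
$$
Since $\frac N2-\frac Nr=m\beta$, the Sobolev inequality gives
\begin{equation}\label{GN}
\|v\|_r\lesssim\|v\|_2^{1-\beta}\|v\|_{H^m}^\beta ,
\end{equation}
and the embedding $H^m\subset L^r_{loc}$ is compact.

\subsection{Basic estimates}
The dispersive estimate $\|U(t)\phi\|_\infty\lesssim|t|^{-N/(2m)}\|\phi\|_1$ is verified in the Appendix. Interpolation with the $L^2$ isometry yields
\begin{equation}\label{disp}
\|U(t)\phi\|_r\lesssim|t|^{-\beta}\|\phi\|_{r'} .
\end{equation}
By density and \eqref{GN}, it follows that
\begin{equation}\label{decay}
\lim_{|t|\to\infty}\|U(t)\phi\|_r=0\qquad\text{for all }\phi\in H^m .
\end{equation}
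By the Hardy-Littlewood-Sobolev inequality, convolution with $|t|^{-\beta}$ maps $L^{q'}(\R)$ to $L^q(\R)$. Thus \eqref{disp} and the usual duality argument (see \cite[Section 2.3]{C}) give the following Strichartz estimate.

\begin{lemma}\label{Str}
Let $t_0\in I$ and $w(t)=U(t-t_0)\phi+\int_{t_0}^tU(t-\tau)F(\tau)\,d\tau$. Then
$$
\sup_{t\in I}\|w(t)\|_2+\|w\|_{Y(I)}\lesssim\|\phi\|_2+\|F\|_{Y'(I)},
$$
with a constant independent of $I$.
\end{lemma}

H\"older's inequality gives $\|f(u)-f(v)\|_{r'}\lesssim(\|u\|_r+\|v\|_r)^\alpha\|u-v\|_r$. Write $\alpha=(r-q)+(q-2)$, where both terms are positive by \eqref{qr}. If $\|u(t)\|_r$ and $\|v(t)\|_r$ are at most $B$ on $I$, we obtain
\begin{equation}\label{nonlin}
\|f(u)-f(v)\|_{Y'(I)}\lesssim B^{r-q}\left(\|u\|_{Y(I)}+\|v\|_{Y(I)}\right)^{q-2}\|u-v\|_{Y(I)} .
\end{equation}

We will also use a standard concentration lemma, of the type proved by Lieb \cite{L}.

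\begin{lemma}\label{conc}
Given $B,\delta>0$, there are a Schwartz function $\kappa$ and $c_0>0$ such that
$$
\|v\|_{H^m}\leq B\ \text{ and }\ \|v\|_r\geq\delta\quad\Longrightarrow\quad\|\kappa*v\|_\infty>c_0 .
$$
In particular, any sequence of such functions has a subsequence which, after translations, converges weakly in $H^m$ to a nonzero limit.
\end{lemma}

\begin{proof}
By \eqref{GN} we have $\|v-J_nv\|_r\lesssim n^{-m(1-\beta)}B$. Fix $n=n(B,\delta)$ such that $\|v-J_nv\|_r\leq\delta/2$. Then
$$
(\delta/2)^r\leq\|J_nv\|_r^r\leq B^2\|J_nv\|_\infty^\alpha ,
$$
and we take for $\kappa$ the kernel of $J_n$. If $|\kappa*v_j(x_j)|>c_0$ for all $j$, every weak limit $\psi$ of $v_j(\cdot+x_j)$ satisfies $|\kappa*\psi(0)|\geq c_0$.
\end{proof}

\section{Outline of the proof of Theorem \ref{main}}\label{S3}

We explain here how the theorem follows from the results of Sections \ref{S4}--\ref{S7}.

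By Proposition \ref{GWP}, each $u_0\in\W$ generates a unique global solution, which stays in $\W$. By Proposition \ref{criterion}, this solution scatters if $\|u\|_{Y(\R)}<\infty$. Put $\ell_Q=S[Q]$.

\begin{definition}
For $0<\ell<\ell_Q$ let
$$
L(\ell)=\sup\left\{\|u\|_{Y(\R)}:\ u\text{ solves \eqref{NLS}},\ u_0\in\W,\ S[u_0]\leq\ell\right\},
$$
and define
\begin{equation}\label{lc}
\ell_c=\sup\{\ell\in(0,\ell_Q):\ L(\ell)<\infty\}.
\end{equation}
\end{definition}

The function $L$ is nondecreasing. It is finite for small $\ell$, because Lemma \ref{bounds} then makes $\sup_t\|u(t)\|_r$ small and Proposition \ref{small} applies. Hence $0<\ell_c\leq\ell_Q$.

Suppose that $\ell_c<\ell_Q$. Proposition \ref{exist} provides a solution $u_c$ with data in $\W$ and $\|u_c\|_{Y([0,\infty))}=\infty$. By Proposition \ref{compact}, its forward orbit is precompact in $H^m$ modulo translations. Theorem \ref{rigid} then gives $u_c=0$, which is absurd. Therefore $\ell_c=\ell_Q$. This proves Theorem \ref{main}, together with the uniform bound $L(\ell)<\infty$ for all $\ell<\ell_Q$.

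Corollary \ref{cubic} is a particular case of the theorem. The hypotheses and the conclusion of Corollary \ref{homog} are invariant under scaling. Since $s_c>0$, we may rescale $u_0\neq0$ so that $M[u_0]=M[Q]$. The hypotheses then become $E[u_0]<E[Q]$ and $\|u_0\|_{\dot H^m}<\|Q\|_{\dot H^m}$, so $u_0\in\W$.

\section{Variational estimates and the Cauchy problem}\label{S4}

We first study the set $\W$, and then the solutions with data in it.

Let $h=H[Q]$. As recalled in the Appendix, the ground states are optimizers of the Sobolev inequality
\begin{equation}\label{Sob}
G[v]\leq h^{-\alpha/2}H[v]^{r/2},\qquad v\in H^m,
\end{equation}
and they satisfy
\begin{equation}\label{lQ}
G[Q]=h,\qquad\ell_Q=\left(\frac12-\frac1r\right)h .
\end{equation}

\begin{lemma}\label{bounds}
If $H[v]\leq h$, then
\begin{equation}\label{GHS}
G[v]\leq H[v]\leq\frac h{\ell_Q}S[v].
\end{equation}
In particular, if $H[v]\leq h$ and $S[v]<\ell_Q$, then $v\in\W$.
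\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Sob}. It implies $S[v]\geq(\frac12-\frac1r)H[v]$, which is the second one by \eqref{lQ}.
\end{proof}

Given a unit vector $e\in\R^N$, write $x=x_\parallel+x_\perp$ with $x_\parallel=(x\cdot e)e$, and likewise for $\xi$. We define
$$
T_e[v]=\int\xi_\perp\cdot\nabla P(\xi)\,|\widehat v|^2d\xi=\sum_k2s_k\mu_k\int|\xi|^{2s_k-2}|\xi_\perp|^2|\widehat v|^2d\xi
$$
and the \emph{transverse virial functional}
\begin{equation}\label{Ke}
K_e[v]=T_e[v]-\frac{(N-1)\alpha}{r}\,G[v].
\end{equation}
It is associated with the dilations
$$
v_\lambda(x)=\lambda^{(N-1)/2}v(x_\parallel+\lambda x_\perp),\qquad\lambda>0 .
$$
With $\gamma=(N-1)\alpha/2$, a change of variables gives
\begin{equation}\label{dil}
H[v_\lambda]=\int\left(P(\xi_\parallel+\lambda\xi_\perp)+\omega\right)|\widehat v|^2d\xi,\qquad G[v_\lambda]=\lambda^\gamma G[v].
\end{equation}
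The next lemma is the key estimate of the paper.

\begin{lemma}\label{coercive}
For every $v\in\W$ and every unit vector $e$,
\begin{equation}\label{coer}
K_e[v]\geq\frac{(N-1)\alpha}{h}\,\big(\ell_Q-S[v]\big)\,G[v].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v\neq0$. We abbreviate $H=H[v]$, $G=G[v]$ and $T=T_e[v]$. Then $T>0$ because $N\geq2$, and $G\leq H<h$ by Lemma \ref{bounds}.

By \eqref{range} we have $\gamma\geq2m$. Let $\lambda\geq1$, $1\leq s\leq m$ and $0\leq\theta\leq1$. The function $t\mapsto t^s$ is convex, and $p\mapsto(\lambda^p-1)/p$ is nondecreasing on $(0,\infty)$. Therefore
$$
(1-\theta+\theta\lambda^2)^s\leq1+\theta(\lambda^{2s}-1)\leq1+2s\theta\,\frac{\lambda^\gamma-1}\gamma .
$$
Take $\theta=|\xi_\perp|^2/|\xi|^2$ and $s=s_k$, multiply by $\mu_k|\xi|^{2s_k}$, and sum over $k$. This gives
$$
P(\xi_\parallel+\lambda\xi_\perp)\leq P(\xi)+\frac{\lambda^\gamma-1}\gamma\,\xi_\perp\cdot\nabla P(\xi),
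$$
and so, by \eqref{dil},
\begin{equation}\label{Hlambda}
H[v_\lambda]\leq H+\frac{\lambda^\gamma-1}\gamma\,T .
\end{equation}

Now choose $\lambda>1$ such that $\lambda^\gamma-1=\gamma(h-H)/T$. Then $H[v_\lambda]\leq h$ by \eqref{Hlambda}, and \eqref{Sob} yields $\lambda^\gamma G=G[v_\lambda]\leq h$. Thus $(\lambda^\gamma-1)G\leq h-G$, that is,
$$
T\geq\gamma G\,\frac{h-H}{h-G}.
$$
Using \eqref{lQ}, we conclude that
$$
K_e[v]=T-\frac{2\gamma}rG\geq\frac{2\gamma G}{h-G}\left(\frac{h-H}2-\frac{h-G}r\right)=\frac{2\gamma G}{h-G}\,\big(\ell_Q-S[v]\big).
$$
Since $0<h-G\leq h$ and $S[v]<\ell_Q$, this proves \eqref{coer}.
\end{proof}

We turn to the Cauchy problem. By a \emph{weak solution} we mean a bounded, weakly continuous function $u:\R\to H^m$ such that
$$
u(t)=U(t)u(0)+i\int_0^tU(t-\tau)f(u(\tau))\,d\tau
$$
in $H^{-m}$. Such a function has $\partial_tu\in L^\infty(\R;H^{-m})$. Hence $\frac d{dt}M[u]=2\re\langle\partial_tu,u\rangle=0$, and the mass is conserved.

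Weak solutions are determined by their value at one time. Indeed, suppose that two of them, $u$ and $v$, agree at a point of a bounded interval $I$. Lemma \ref{Str} and \eqref{nonlin} give
$$
\|u-v\|_{Y(I)}\leq C|I|^{1-2/q}\|u-v\|_{Y(I)},
$$
where $C$ depends only on the $L^\infty(\R;H^m)$ norms of $u$ and $v$. So $u=v$ on $I$ if $I$ is short, and we iterate.

\begin{lemma}\label{weak}
Let $u_n\in C(\R;H^m)$ be a bounded sequence in $L^\infty(\R;H^m)$ such that
$$
i\partial_tu_n-P(D)u_n+A_nf(A_nu_n)=0,
$$
where either $A_n=\mathrm{Id}$ for all $n$ or $A_n=J_n$ for all $n$. Then there is a weak solution $u$ such that, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^m$ for every $t\in\R$.
\end{lemma}

\begin{proof}
The functions $u_n$ are uniformly Lipschitz with values in $H^{-m}$. A diagonal argument over the rational times gives a subsequence that converges weakly at every time to a bounded, weakly continuous function $u$. For each $t$ we also have $A_nu_n(t)\rightharpoonup u(t)$ in $H^m$, and hence strong convergence in $L^r_{loc}$. So $f(A_nu_n(t))$ is bounded in $L^{r'}$ and converges to $f(u(t))$ in $L^{r'}_{loc}$. It follows that $A_nf(A_nu_n(t))\rightharpoonup f(u(t))$ in $H^{-m}$. We pair Duhamel's formula with a function in $H^m$ and pass to the limit by dominated convergence.
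\end{proof}

The next result is obtained by the classical energy method (see \cite[Chapter 3]{C}).

\begin{proposition}[Global existence]\label{GWP}
For every $u_0\in\W$ there is a unique weak solution $u$ with $u(0)=u_0$. It belongs to $C(\R;H^m)$, it conserves $M$, $\Pi$ and $S$, and $u(t)\in\W$ for all $t$.
\end{proposition}

\begin{proof}
Consider the regularized problem
$$
i\partial_tu_n-P(D)u_n+J_nf(J_nu_n)=0,\qquad u_n(0)=J_nu_0 .
$$
It is an ordinary differential equation in the space of $L^2$ functions with Fourier support in $\{|\xi|\leq2n\}$, and its vector field is Lipschitz on bounded sets. Direct differentiation shows that it conserves $M$, $\Pi$ and
$$
S_n[v]=\tfrac12H[v]-\tfrac1rG[J_nv].
$$
In particular $u_n$ is global. For large $n$ we have $S_n[J_nu_0]<\ell_Q$ and $H[J_nu_0]<h$. On the other hand, $H[v]=h$ implies $S_n[v]\geq\ell_Q$, by \eqref{Sob} and $H[J_nv]\leq H[v]$. By continuity, $H[u_n(t)]<h$ for all $t$.

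Lemma \ref{weak} now gives a weak solution $u$ with $u(0)=u_0$ and $H[u(t)]\leq h$. Since $M[u_n(t)]\to M[u_0]=M[u(t)]$, the convergence $u_n(t)\to u(t)$ is strong in $L^2$. By interpolation it is also strong in $L^r$ and in $H^{1/2}$. Consequently $\Pi[u(t)]=\Pi[u_0]$ and $S[u(t)]\leq S[u_0]$, and $u(t)\in\W$ by Lemma \ref{bounds}.

Solving the equation with data $u(t)$ and using uniqueness, we also get $S[u_0]\leq S[u(t)]$. Finally, $u$ is continuous in $L^2$ and hence in $L^r$, so $H[u(t)]=2S[u_0]+\frac2rG[u(t)]$ is continuous. Together with weak continuity, this gives $u\in C(\R;H^m)$.
\end{proof}

The uniqueness argument above is local in time, so $u$ is also the only solution in $C(\R;H^m)$. Note that the solutions with data in $\W$ are bounded in $H^m$ and in $L^r$ by a fixed constant.

\begin{proposition}[Solutions with small potential energy]\label{small}
There are $\delta_0,L_0>0$ with the following property. If $u_0\in\W$ and $\|u(t)\|_r\leq\delta_0$ for all $t$ in an interval $I$, then $\|u\|_{Y(I)}\leq L_0$.
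\end{proposition}

\begin{proof}
Let $[t_0,t]\subset I$ and $y(t)=\|u\|_{Y([t_0,t])}$. We have $M[u]\leq h/\omega$. Lemma \ref{Str} and \eqref{nonlin} give
$$
y(t)\leq c_1+c_2\delta_0^{r-q}y(t)^{q-1}
$$
with fixed constants $c_1,c_2$. The function $y$ is continuous and $y(t_0)=0$. If $c_2\delta_0^{r-q}(2c_1)^{q-1}<c_1$, then $y$ never reaches $L_0=2c_1$.
\end{proof}

\begin{proposition}[Long-time perturbation]\label{stab}
Given $B,L>0$, there are $\varepsilon_0,C>0$ with the following property. Let $I$ be an interval and $t_0\in I$. Let $u,\widetilde u\in C(I;H^m)$ satisfy
$$
i\partial_tu-P(D)u+f(u)=0,\qquad i\partial_t\widetilde u-P(D)\widetilde u+f(\widetilde u)=g .
$$
Assume that $\|u(t)\|_r,\|\widetilde u(t)\|_r\leq B$ on $I$, that $\|\widetilde u\|_{Y(I)}\leq L$, and that
$$
\|u(t_0)-\widetilde u(t_0)\|_2+\|g\|_{Y'(I)}\leq\varepsilon\leq\varepsilon_0 .
$$
Then
$$
\sup_{t\in I}\|u(t)-\widetilde u(t)\|_2+\|u-\widetilde u\|_{Y(I)}\leq C\varepsilon .
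$$
\end{proposition}

\begin{proof}
The two time directions are treated alike, so assume that $t_0=\inf I$. Given $\eta>0$, split $I$ into at most $1+(L/\eta)^q$ consecutive intervals $I_j$, with left endpoints $t_j$, such that $\|\widetilde u\|_{Y(I_j)}\leq\eta$. Let $w=u-\widetilde u$ and $y(t)=\|w\|_{Y([t_j,t])}$. For $t\in I_j$, Lemma \ref{Str} and \eqref{nonlin} give
$$
\|w(t)\|_2+y(t)\leq c\,(\|w(t_j)\|_2+\varepsilon)+cB^{r-q}(2\eta+y(t))^{q-2}y(t).
$$
Fix $\eta$ such that $cB^{r-q}(3\eta)^{q-2}\leq\frac12$. If $2c(\|w(t_j)\|_2+\varepsilon)<\eta$, then by continuity $y<\eta$ on $I_j$, and
$$
\|w(t)\|_2+y(t)\leq2c\,(\|w(t_j)\|_2+\varepsilon),\qquad t\in I_j .
$$
The number of intervals is bounded in terms of $B$ and $L$. The result follows by induction on $j$ if $\varepsilon_0$ is small enough.
\end{proof}

\begin{remark}\label{local}
On a bounded interval $I$ we always have $\|\widetilde u\|_{Y(I)}\leq B|I|^{1/q}$. This has two consequences for solutions with data in $\W$.
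\begin{itemize}
\item[(i)] If the data converge in $L^2$ to an element of $\W$, then the solutions converge in $L^2$, locally uniformly in time. By \eqref{GN} the same holds in $L^r$.
\item[(ii)] Comparing $u$ with its translates, we get $\|u(\cdot,\cdot+z)-u\|_{Y(I)}\leq C_I|z|$ for small $z\in\R^N$. Since $Y(I)$ is reflexive, $\nabla u\in Y(I)$ for every bounded $I$.
\end{itemize}
\end{remark}

\begin{proposition}[Scattering in $H^m$]\label{criterion}
If $u_0\in\W$ and $\|u\|_{Y(\R)}<\infty$, then $u$ scatters.
\end{proposition}

\begin{proof}
We treat $t\to+\infty$, the other case being identical. By \eqref{nonlin}, $f(u)\in Y'(\R)$. Lemma \ref{Str} then shows that $U(-t)u(t)$ has a limit $\phi$ in $L^2$. This family is bounded in $H^m$, so $\phi\in H^m$ and the convergence also holds weakly in $H^m$. By \eqref{GN} and \eqref{decay}, $G[u(t)]\to0$. Hence
\begin{equation}\label{upper}
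H[\phi]\leq\lim_{t\to\infty}H[U(-t)u(t)]=\lim_{t\to\infty}H[u(t)]=2S[u_0].
\end{equation}
It remains to prove the opposite inequality, since weak convergence and convergence of the norms imply strong convergence.

For every $T>0$ we have $H[U(T)\phi]\leq h$ and
$$
S[U(T)\phi]\leq\tfrac12H[\phi]\leq S[u_0]<\ell_Q .
$$
So $U(T)\phi\in\W$. Let $v_T$ be the solution with $v_T(T)=U(T)\phi$. We apply Proposition \ref{stab} on $[0,T]$ with $t_0=T$ and reference solution $u$. For large $T$ it gives
$$
\|v_T(0)-u_0\|_2\leq C\|U(T)\phi-u(T)\|_2,
$$
with $C$ independent of $T$. Thus $v_T(0)\to u_0$ strongly in $L^2$ and $L^r$, and weakly in $H^m$. By lower semicontinuity and the conservation of the action,
$$
S[u_0]\leq\liminf_{T\to\infty}S[v_T(0)]=\liminf_{T\to\infty}S[U(T)\phi]\leq\tfrac12H[\phi].
$$
Therefore equality holds in \eqref{upper}.
\end{proof}

\section{Profile and action decomposition}\label{S5}

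Since \eqref{lc} is defined through uniform bounds, it is enough to extract a single profile and to let the remainder evolve under the nonlinear flow. Throughout this section we assume that
\begin{equation}\label{seq}
\phi_n\in\W,\qquad\limsup_{n\to\infty}S[\phi_n]\leq\ell<\ell_Q,\qquad\phi_n\rightharpoonup\psi\ \text{ in }H^m,
\end{equation}
and we put $w_n=\phi_n-\psi$.

\begin{proposition}[Splitting of the action]\label{split}
We have
\begin{equation}\label{Ssplit}
S[\phi_n]=S[\psi]+S[w_n]+o(1).
\end{equation}
Moreover $\psi\in\W$, and $w_n\in\W$ for large $n$.
\end{proposition}

\begin{proof}
Weak convergence gives $H[\phi_n]=H[\psi]+H[w_n]+o(1)$. Every subsequence of $\phi_n$ has a further subsequence that converges to $\psi$ almost everywhere. So the Brezis-Lieb lemma \cite{BrL} gives $G[\phi_n]=G[\psi]+G[w_n]+o(1)$, and \eqref{Ssplit} follows.

By Lemma \ref{bounds}, $\limsup H[\phi_n]\leq h\ell/\ell_Q<h$. Hence $H[\psi]<h$, and $H[w_n]<h$ for large $n$. The same lemma shows that $S[\psi]$ and $S[w_n]$ are then nonnegative. By \eqref{Ssplit}, each of them is at most $\ell+o(1)$.
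\end{proof}

\begin{proposition}[Superposition]\label{super}
Let $u_n$, $v$ and $z_n$ be the solutions with data $\phi_n$, $\psi$ and $w_n$. If $\|v\|_{Y(\R)}<\infty$ and $\limsup\|z_n\|_{Y(\R)}<\infty$, then $\limsup\|u_n\|_{Y(\R)}<\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{weak}, every subsequence of $z_n$ has a further subsequence that converges weakly at each time to a weak solution. That solution has zero data, so it vanishes. Hence, for every $t$, we have $z_n(t)\rightharpoonup0$ in $H^m$ and $z_n(t)\to0$ in $L^r_{loc}$.

The function $\widetilde u_n=v+z_n$ has the same initial data as $u_n$. It solves the equation with the error
$$
g_n=f(v+z_n)-f(v)-f(z_n).
$$
Considering separately the cases $|z_n|\leq|v|$ and $|v|\leq|z_n|$, we see that
$$
|g_n|\lesssim|v|^\alpha|z_n|+|z_n|^\alpha|v|.
$$

Fix $t$. Outside a large ball $v(t)$ is small in $L^r$, and inside it $z_n(t)\to0$ in $L^r$. By H\"older's inequality, $\|g_n(t)\|_{r'}\to0$. These norms are uniformly bounded, so $\|g_n\|_{Y'([-T,T])}\to0$ for every $T>0$.

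If $I$ is one of the intervals $(-\infty,-T]$ and $[T,\infty)$, the argument leading to \eqref{nonlin} gives
$$
\|g_n\|_{Y'(I)}\lesssim\|v\|_{Y(I)}^{q-2}\|z_n\|_{Y(\R)}+\|z_n\|_{Y(\R)}^{q-2}\|v\|_{Y(I)} .
$$
The right-hand side tends to zero as $T\to\infty$, uniformly for large $n$. Therefore $\|g_n\|_{Y'(\R)}\to0$, and Proposition \ref{stab} completes the proof.
\end{proof}

\section{Critical solution}\label{S6}

In this section we assume that $\ell_c<\ell_Q$. We construct a solution with action $\ell_c$ and infinite $Y$ norm, and we show that its forward orbit is precompact modulo translations. Both steps rely on the following lemma.

\begin{lemma}\label{PS}
Let $\phi_n\in\W$ and let $u_n$ be the corresponding solutions. Assume that
$$
\limsup_{n\to\infty}S[\phi_n]\leq\ell_c,\qquad\inf_n\|\phi_n\|_r>0,\qquad\|u_n\|_{Y(\R)}\to\infty,
$$
where the last norms may be infinite. Then, along a subsequence, there are $x_n\in\R^N$ such that $\phi_n(\cdot+x_n)$ converges strongly in $H^m$ to some $\psi\in\W\setminus\{0\}$.
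\end{lemma}

\begin{proof}
By Lemma \ref{conc}, after translating and passing to a subsequence, \eqref{seq} holds with $\ell=\ell_c$ and $\psi\neq0$. By Proposition \ref{split} and Lemma \ref{bounds}, $\psi\in\W$ and $S[\psi]>0$.

Suppose that $w_n=\phi_n-\psi$ does not tend to zero in $H^m$. By Lemma \ref{bounds}, $S[w_n]$ is bounded below by a positive constant along a further subsequence. Then \eqref{Ssplit} shows that there is $\ell'<\ell_c$ with $S[\psi]\leq\ell'$ and $S[w_n]\leq\ell'$ for large $n$. The solutions with data $\psi$ and $w_n$ therefore have $Y(\R)$ norm at most $L(\ell')<\infty$. By Proposition \ref{super}, this contradicts $\|u_n\|_{Y(\R)}\to\infty$.
\end{proof}

\begin{proposition}[Existence of a critical solution]\label{exist}
There is a solution $u_c$ such that $u_c(0)\in\W$, $S[u_c]=\ell_c$ and $\|u_c\|_{Y([0,\infty))}=\infty$.
\end{proposition}

\begin{proof}
By \eqref{lc}, there are solutions $u_n$ with data in $\W$ such that $S[u_n]\leq\ell_c+\frac1n$ and $\|u_n\|_{Y(\R)}\geq n$. For $n>L_0$, Proposition \ref{small} gives a time $t_n$ with $\|u_n(t_n)\|_r>\delta_0$. Apply Lemma \ref{PS} to $\phi_n=u_n(t_n)$, and let $u_c$ be the solution with the resulting limit $\psi$ as data.

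If $\|u_c\|_{Y(\R)}$ were finite, Proposition \ref{stab} would bound $\|u_n\|_{Y(\R)}$ along the subsequence. So this norm is infinite, which forces $S[\psi]\geq\ell_c$. Strong convergence gives $S[\psi]\leq\ell_c$. Replacing $u_c(t)$ by the solution $\overline{u_c(-t)}$ if necessary, we obtain $\|u_c\|_{Y([0,\infty))}=\infty$.
\end{proof}

\begin{proposition}[Precompactness modulo translations]\label{compact}
There is a function $x:[0,\infty)\to\R^N$ such that $\{u_c(t,\cdot+x(t)):t\geq0\}$ is precompact in $H^m$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{lower}
\inf_{t\geq0}\|u_c(t)\|_r>0 .
\end{equation}
Suppose that $\|u_c(t_n)\|_r\to0$ for some $t_n\geq0$. Then $t_n\to\infty$, because $u_c$ is continuous and $u_c(t)\neq0$ for all $t$. By Proposition \ref{small}, $\|u_c(t)\|_r>\delta_0$ at some time $t\geq0$. So for large $n$ there is $\tau_n\in[0,t_n)$ such that
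$$
\|u_c(\tau_n)\|_r=\delta_0\qquad\text{and}\qquad\|u_c(t)\|_r\leq\delta_0\quad\text{on }[\tau_n,t_n].
$$
By Lemma \ref{PS}, along a subsequence, $u_c(\tau_n,\cdot+x_n)\to\psi$ in $H^m$ for some $x_n\in\R^N$ and $\psi\in\W\setminus\{0\}$. Let $v$ be the solution with data $\psi$. By Remark \ref{local}(i),
$$
\|u_c(\tau_n+t)\|_r\to\|v(t)\|_r\qquad\text{locally uniformly in }t .
$$
If $t_n-\tau_n$ had a finite limit point $t_*$, we would get $v(t_*)=0$, contrary to the conservation of mass. Thus $t_n-\tau_n\to\infty$, and $\|v(t)\|_r\leq\delta_0$ for all $t\geq0$. Proposition \ref{small} gives $\|v\|_{Y([0,\infty))}\leq L_0$. Proposition \ref{stab} then gives $\|u_c\|_{Y([\tau_n,\infty))}<\infty$ for large $n$. This contradicts Proposition \ref{exist}, and \eqref{lower} follows.

By \eqref{lower} and Lemma \ref{conc}, there are a Schwartz function $\kappa$, a constant $c_0>0$ and points $x(t)$ such that
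$$
|(\kappa*u_c(t))(x(t))|>c_0\qquad\text{for all }t\geq0 .
$$
Let $t_n\geq0$ be any sequence. By \eqref{lower} and Lemma \ref{PS}, along a subsequence, $u_c(t_n,\cdot+x_n)\to\psi$ in $H^m$ for some $x_n$ and $\psi$. Then $|(\kappa*\psi)(x(t_n)-x_n)|\geq c_0/2$ for large $n$. Since $\kappa*\psi$ vanishes at infinity, the sequence $x(t_n)-x_n$ is bounded. Hence $u_c(t_n,\cdot+x(t_n))$ has a convergent subsequence.
\end{proof}

\section{Rigidity theorem}\label{S7}

We now show that the critical solution cannot exist. We need two auxiliary results. The first one says that the translation parameter can be taken to have bounded speed. We do not need it to be sublinear in time.

\begin{lemma}\label{path}
Let $u$ be a nonzero solution with data in $\W$, and assume that $\{u(t,\cdot+x(t)):t\geq0\}$ is precompact in $H^m$. Then the same is true with $x$ replaced by a Lipschitz function $y:[0,\infty)\to\R^N$.
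\end{lemma}

\begin{proof}
Let $a=\|u(0)\|_2>0$. By precompactness there is $R_0$ such that, for all $t\geq0$, the $L^2$ norm of $u(t)$ outside the ball $B(x(t),R_0)$ is at most $a/4$. Its norm inside this ball is then at least $3a/4$. Therefore
$$
|x(t)-x(t')|>2R_0\quad\Longrightarrow\quad\|u(t)-u(t')\|_2\geq a/2 .
$$
On the other hand,
$$
\|u(t)-u(t')\|_2^2\leq\|u(t)-u(t')\|_{H^m}\|u(t)-u(t')\|_{H^{-m}}\lesssim|t-t'|.
$$
So there is $\eta>0$ such that $|x(t)-x(t')|\leq2R_0$ whenever $|t-t'|\leq\eta$. Let $y$ be the piecewise affine function that agrees with $x$ at the times $0,\eta,2\eta,\dots$ It is Lipschitz and $|y-x|\leq2R_0$. Bounded translations preserve precompactness.
\end{proof}

For a unit vector $e$ and $R\geq1$, we introduce the vector field and the functional
$$
X_R(x)=\chi(x/R)\,x_\perp,\qquad Z_R[v]=\im\int\bar v\,X_R\cdot\nabla v\,dx .
$$
By the Cauchy-Schwarz inequality,
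\begin{equation}\label{Zbound}
|Z_R[v]|\lesssim R\,\|v\|_{H^m}^2 .
\end{equation}

\begin{proposition}[Transverse virial identity]\label{virial}
Let $u$ be a solution with data in $\W$, let $y:[0,\infty)\to\R^N$ be Lipschitz, and put $v(t)=u(t,\cdot+y(t))$. Assume that $\{v(t):t\geq0\}$ is precompact in $H^m$. Then for all $T>0$ and $R\geq1$,
\begin{equation}\label{vir}
Z_R[v(T)]-Z_R[v(0)]=\int_0^T\Big(K_e[u(t)]-y'(t)_\perp\cdot\Pi[u]+\rho_R(t)\Big)\,dt,
\end{equation}
where $\|\rho_R\|_{L^\infty(0,\infty)}\to0$ as $R\to\infty$.
\end{proposition}

We postpone the proof to the end of the section.

\begin{theorem}[Rigidity]\label{rigid}
Let $u$ be the solution with data $u_0\in\W$. If $\{u(t,\cdot+x(t)):t\geq0\}$ is precompact in $H^m$ for some function $x$, then $u_0=0$.
\end{theorem}

\begin{proof}
Assume that $u_0\neq0$. Let $y$ be given by Lemma \ref{path}, and put $v(t)=u(t,\cdot+y(t))$. The closure of $\{v(t):t\geq0\}$ is compact in $H^m$. It does not contain zero, because the mass is conserved. Hence $\inf_{t\geq0}G[u(t)]>0$.

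Choose the unit vector $e$ so that $\Pi[u_0]$ is a multiple of $e$. The momentum is conserved, so
$$
y'(t)_\perp\cdot\Pi[u]=0\qquad\text{for almost every }t .
$$
By Lemma \ref{coercive} and the conservation of $S$, there is $c>0$ such that $K_e[u(t)]\geq2c$ for all $t\geq0$. Fix $R$ so large that $\|\rho_R\|_{L^\infty}\leq c$. Then \eqref{vir} and \eqref{Zbound} give
$$
cT\leq Z_R[v(T)]-Z_R[v(0)]\lesssim R\qquad\text{for all }T>0 ,
$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
Let $H^\infty=\bigcap_sH^s$. For $w\in H^\infty$ define
$$
D_Rw=X_R\cdot\nabla w+\tfrac12(\diver X_R)w,\qquad B_R[w]=2\re\langle D_Rw,P(D)w\rangle .
$$
The operator $D_R$ is antisymmetric, and $Z_R[w]=\langle-iD_Rw,w\rangle$.

\smallskip
\emph{Step 1. The forms $B_R$ are bounded on $H^m$, uniformly in $R\geq1$.}
We have $X_R(x)=RX_1(x/R)$, and $X_1(x)=\int e^{iz\cdot x}b(z)\,dz$ for a vector-valued Schwartz function $b$. Hence
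$$
\widehat{D_Rw}(\xi)=iR\int b(z)\cdot\left(\xi-\frac z{2R}\right)\widehat w\left(\xi-\frac zR\right)dz .
$$
By antisymmetry, $B_R[w]=\langle(P(D)D_R-D_RP(D))w,w\rangle$. Thus $B_R[w]$ equals
$$
i\iint R\left(P(\xi)-P\Big(\xi-\frac zR\Big)\right)b(z)\cdot\Big(\xi-\frac z{2R}\Big)\,\widehat w\Big(\xi-\frac zR\Big)\,\overline{\widehat w(\xi)}\,dz\,d\xi .
$$
Since $|\nabla P(\xi)|\lesssim\langle\xi\rangle^{2m-1}$ and $R\geq1$, we have
$$
R\left|P(\xi)-P\Big(\xi-\frac zR\Big)\right|\,\Big|\xi-\frac z{2R}\Big|\lesssim\langle z\rangle^{2m+1}\langle\xi\rangle^{2m}\lesssim\langle z\rangle^{3m+1}\langle\xi\rangle^m\Big\langle\xi-\frac zR\Big\rangle^m .
$$
The Cauchy-Schwarz inequality in $\xi$ gives $|B_R[w]|\lesssim\|w\|_{H^m}^2$. We extend $B_R$ to $H^m$ by continuity.

\smallskip
\emph{Step 2. An exact identity.}
We claim that
\begin{equation}\label{exact}
\begin{split}
Z_R[v(T)]-Z_R[v(0)]=\int_0^T\Big(&B_R[v]-\frac\alpha r\int(\diver X_R)|v|^rdx\\
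&-\im\int\bar v\,\big((y'\cdot\nabla)X_R\big)\cdot\nabla v\,dx\Big)dt .
\end{split}
\end{equation}
The function $J_nu$ belongs to $C^1(\R;H^s)$ for every $s$, and
$$
\partial_tJ_nu=-i\big(P(D)J_nu-J_nf(u)\big).
$$
Put $v_n=J_nv$. Then
$$
Z_R[v_n(t)]=\im\int\overline{J_nu}\;X_R(x-y(t))\cdot\nabla J_nu\,dx
$$
is locally Lipschitz in $t$. For almost every $t$ its derivative is
$$
B_R[v_n]-2\re\langle D_Rv_n,J_nf(v)\rangle-\im\int\bar v_n\,\big((y'\cdot\nabla)X_R\big)\cdot\nabla v_n\,dx .
$$

We integrate over $[0,T]$ and let $n\to\infty$. The first and third terms converge by Step 1 and dominated convergence, since $v_n(t)\to v(t)$ in $H^m$. By Remark \ref{local}(ii), $v\in L^q(0,T;W^{1,r})$. Hence $D_Rv_n\to D_Rv$ in $Y([0,T])$, while $J_nf(v)\to f(v)$ in $Y'([0,T])$. So the second term converges too. Finally, for $v\in W^{1,r}$ we have $\nabla|v|^r=r\re(\overline{f(v)}\,\nabla v)\in L^1$. An integration by parts gives
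$$
2\re\langle D_Rv,f(v)\rangle=\left(1-\frac2r\right)\int(\diver X_R)|v|^rdx=\frac\alpha r\int(\diver X_R)|v|^rdx .
$$
This proves \eqref{exact}.

\smallskip
\emph{Step 3. The limit $R\to\infty$.}
If $w$ is a Schwartz function, then $D_Rw$ converges in $L^2$ to
$$
x_\perp\cdot\nabla w+\frac{N-1}2\,w=\partial_\lambda w_\lambda\big|_{\lambda=1}.
$$
By \eqref{dil}, it follows that $B_R[w]\to\partial_\lambda H[w_\lambda]|_{\lambda=1}=T_e[w]$. The quadratic forms $B_R-T_e$ are uniformly bounded on $H^m$, hence equicontinuous on bounded sets. They tend to zero on a dense subspace, so they tend to zero uniformly on compact subsets of $H^m$. In particular
$$
\sup_{t\geq0}\big|B_R[v(t)]-T_e[v(t)]\big|\to0 .
$$

The first derivatives of $X_R$ are bounded uniformly in $R$. On $\{|x|\leq R\}$ we have $\diver X_R=N-1$ and $(y'\cdot\nabla)X_R=y'_\perp$. Therefore the sum of the last two terms in the integrand of \eqref{exact} differs from
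$$
-\frac{(N-1)\alpha}rG[v(t)]-y'(t)_\perp\cdot\Pi[v(t)]
$$
by at most
$$
C\,(1+\|y'\|_{L^\infty})\int_{|x|>R}\big(|v(t)|^r+|v(t)||\nabla v(t)|\big)\,dx .
$$
By precompactness, this tends to zero uniformly in $t\geq0$. Since $K_e$ and $\Pi$ are invariant under translations, \eqref{vir} follows from \eqref{Ke}.
\end{proof}

\section*{Appendix}

We verify here two standard facts used in Sections \ref{S2} and \ref{S4}.

\medskip
\noindent\textbf{A.1. The dispersive estimate.}
Let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$, which is supported in $\{\frac12\leq|\xi|\leq2\}$. Up to a constant factor, the kernel of $U(t)$ is the sum over $\rho\in2^{\mathbb Z}$ of
$$
k_\rho(t,x)=\int e^{i(x\cdot\xi-tP(\xi))}\varphi(\xi/\rho)\,d\xi=\rho^N\int e^{i(\rho x\cdot\eta-tp(\rho)\Phi_\rho(\eta))}\varphi(\eta)\,d\eta .
$$
Here $p(\rho)=\sum_k\mu_k\rho^{2s_k}\geq\rho^{2m}$, and $\Phi_\rho(\eta)=P(\rho\eta)/p(\rho)$ is a convex combination of the functions $|\eta|^{2s_k}$.

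The Hessian of $|\eta|^{2s}$ has the eigenvalues $2s|\eta|^{2s-2}$ and $2s(2s-1)|\eta|^{2s-2}$. So, near the support of $\varphi$, the phases $\Phi_\rho$ lie in a compact subset of $C^\infty$, and their Hessians are uniformly positive definite. For such a family the stationary phase estimate (see \cite[Chapter VIII]{St}) gives
$$
\sup_{z\in\R^N}\left|\int e^{i(z\cdot\eta-\tau\Phi_\rho(\eta))}\varphi(\eta)\,d\eta\right|\lesssim(1+|\tau|)^{-N/2},
$$
uniformly in $\rho$. Since $m>1$, we conclude that
$$
\sum_\rho|k_\rho(t,x)|\lesssim\sum_\rho\rho^N\left(1+|t|\rho^{2m}\right)^{-N/2}\lesssim|t|^{-N/(2m)} .
$$

\medskip
\noindent\textbf{A.2. Ground states.}
Let $\Lambda=\inf\{H[v]:G[v]=1\}$, which is positive by \eqref{GN}. Take a minimizing sequence $v_n$. By Lemma \ref{conc} we may assume that $v_n\to\psi\neq0$ weakly in $H^m$ and almost everywhere. Put $\theta=G[\psi]\in(0,1]$. The Brezis-Lieb lemma gives $G[v_n-\psi]\to1-\theta$, so
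$$
\Lambda=H[\psi]+\lim_{n\to\infty}H[v_n-\psi]\geq\Lambda\left(\theta^{2/r}+(1-\theta)^{2/r}\right).
$$
Since $r>2$, this forces $\theta=1$. Thus $\psi$ is a minimizer, and $P(D)\psi+\omega\psi=\Lambda f(\psi)$. The function $\Lambda^{1/\alpha}\psi$ solves \eqref{GS} and has $H=G=\Lambda^{r/\alpha}$.

Any nonzero solution $v\in H^m$ of \eqref{GS} satisfies $H[v]=G[v]$ and $H[v]\geq\Lambda G[v]^{2/r}$. Hence $H[v]\geq\Lambda^{r/\alpha}$ and $S[v]=(\frac12-\frac1r)H[v]$. It follows that ground states exist, and that all of them satisfy $H[Q]=G[Q]=\Lambda^{r/\alpha}$. This gives \eqref{Sob} and \eqref{lQ}.

\end{document}
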